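\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,breaklinks,citecolor=OliveGreen,linkcolor=BrickRed]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\plus}{\boldsymbol{+}}
\newcommand{\minus}{\boldsymbol{-}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ssm}{\smallsetminus}
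\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\argmax}{argmax}

\title{Spheres of pseudo-sweeps beyond sweepable oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-trivial pseudo-sweeps, or cellular strings, of an acyclic oriented matroid of rank~$r$ form a poset with the homotopy type of the $(r-2)$-sphere. Bj\"orner expected its order complex to retract to a subcomplex homeomorphic to that sphere. This was known for realizable oriented matroids and, by a theorem of Padrol and Philippe, for sweepable ones. Sweepability can fail from rank~$4$ on.

We remove this hypothesis in two settings. In rank~$4$ we prove Bj\"orner's statement for every oriented matroid. In arbitrary rank we prove it for every uniform oriented matroid, with the sphere being a subcomplex of a subdivision of the order complex. We also construct uniform oriented matroids that are not sweepable in each rank~$r\geq4$.
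\end{abstract}

\maketitle

\section{Introduction}

A hyperplane that moves across a point configuration meets the points in some order. If it stays parallel to itself, the resulting ordered partition is a \defn{sweep}. If it may also turn, without ever returning over a point, one obtains a \defn{pseudo-sweep}. The second notion depends only on the oriented matroid of the configuration, and so it makes sense for every acyclic oriented matroid~$\cM$. Pseudo-sweeps are also known as cellular strings, and as essential chains in the poset of topes. Ordered by refinement, the non-trivial ones form a poset~$P(\cM)$, whose topology is one of the first instances of the generalized Baues problem~\cite{BS92,Rei99}.

Let $r$ be the rank of~$\cM$. For realizable~$\cM$, Billera, Kapranov and Sturmfels~\cite{BKS94} proved that the order complex of $P(\cM)$ deformation retracts to the boundary of a monotone path polytope, which is an $(r-2)$-sphere. Bj\"orner~\cite{Bjo92} showed that $P(\cM)$ has the homotopy type of $\Sph^{r-2}$ for every~$\cM$, and Athanasiadis, Edelman and Reiner~\cite{AER00} extended this to shellable spheres. Neither proof produces an embedded sphere. Bj\"orner expected that, realizable or not, the order complex always retracts to a subcomplex homeomorphic to~$\Sph^{r-2}$; see the comments after Theorem~2 in~\cite{Bjo92} and the discussion in~\cite[Sec.~6.2]{PP}.

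The strongest result in this direction that we know of is due to Padrol and Philippe~\cite[Sec.~6.2]{PP}. They confirm the expectation when $\cM$ is \defn{sweepable}, that is, when it is the little oriented matroid of a sweep oriented matroid. The sphere is then the covector sphere of the latter. Realizable oriented matroids and those of rank~$3$ are sweepable. However, they also show that an example of Richter-Gebert~\cite{RG93} of rank~$4$ is not~\cite[Sec.~4.3]{PP}. In such cases the sphere has to come from a different source.

We give two constructions that need no sweep oriented matroid. The first one settles rank~$4$: for \emph{every} acyclic oriented matroid of rank~$4$, the order complex of $P(\cM)$ strongly deformation retracts to a subcomplex homeomorphic to~$\Sph^2$ (Theorem~\ref{thm:four}). The proof pushes a $2$-sphere across the topes one at a time, and rests on a lemma about overlaying two cell decompositions of a disc.

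The second one works in every rank. For \emph{every} acyclic uniform oriented matroid, some subdivision of the order complex strongly deformation retracts to a subcomplex homeomorphic to~$\Sph^{r-2}$ (Theorem~\ref{thm:uniform}). Here $P(\cM)$ indexes a subcomplex of the permutahedron. We project the permutahedron to the coordinates of the $r-1$ elements that meet at a vertex of the positive tope, and we lift the boundary of this shadow back into the subcomplex. The lift is single-valued except over a sphere of codimension one, where it consists of arcs. This theorem does not follow from~\cite{PP}, because uniform oriented matroids can fail to be sweepable in every rank~$r\geq4$ (Proposition~\ref{prop:nonsweepable}).

Several ingredients are borrowed. Induction on the first step of a string is the method of~\cite{AER00}, and it is also used in~\cite{PP}. Permutahedral models of spaces of directed paths appear in the work of Ziemia\'nski~\cite{Zie17}. Our lift is a regularized version of the coherent sections of Billera and Sturmfels~\cite{BS92}. The non-sweepable examples use the directed cycles of Edmonds, Fukuda and Mandel~\cite{Fuk82,Man82}.

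\subsection{A note on what remains open}
We do not prove Bj\"orner's statement in full. For $r\geq5$ we need uniformity, and our sphere is a subpolyhedron of the order complex that need not be a union of its simplices. Subdivisions are always meant to be linear, so they do not change the underlying polyhedron. In rank~$4$ neither restriction is needed.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and collects the topological tools. Sections~\ref{sec:four} and~\ref{sec:uniform} contain the two constructions, and neither depends on the other. The non-sweepable examples are built in Section~\ref{sec:nonsweepable}. Section~\ref{sec:further} lists the remaining questions.

\section{Pseudo-sweeps and their topology}\label{sec:prelim}

\subsection{Basic notions and notation}

Our reference for oriented matroids is~\cite{BLSWZ}. We identify an oriented matroid $\cM$ of rank~$r$ on $E=[n]$ with its set of covectors. Sign vectors are ordered componentwise by $0<+,-$. We write $X^0$ and $X^-$ for the sets of zero and of negative entries of~$X$, and $S(X,Y)$ for the separation set. The non-zero covectors index the cells of a regular cell decomposition of~$\Sph^{r-1}$. For a tope~$R$, the covectors $0<X<R$ form an $(r-2)$-sphere~$\partial R$.

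We assume that $\cM$ is \defn{acyclic}, meaning that the constant sign vector $\plus$ is a tope. Its opposite is denoted by~$\minus$. Any other base tope is reduced to this one by reorientation.

\begin{definition}
Let $I=(I_1,\dots,I_m)$ be an ordered partition of~$E$. The \defn{cut} of $I$ at the block~$I_k$ is the sign vector that is $-$ on the earlier blocks, $0$ on $I_k$, and $+$ on the later blocks. We call $I$ a \defn{pseudo-sweep} if all its cuts are covectors. The pseudo-sweeps with $m\geq2$ form the poset~$P(\cM)$, in which finer partitions are larger.
\end{definition}

The cuts of a pseudo-sweep form a cellular string, so this agrees with~\cite[Sec.~6.1]{PP}. We write $\Delta(P)$ for the order complex of a poset~$P$.

\begin{theorem}[{\cite[Thm.~2]{Bjo92}}]\label{thm:bjorner}
The complex $\Delta(P(\cM))$ is homotopy equivalent to~$\Sph^{r-2}$.
\end{theorem}

\subsection{Three tools}

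The first lemma will let us recognize a deformation retract.

\begin{lemma}\label{lem:criterion}
Let $r\geq3$, and let $\Sigma\cong\Sph^{r-2}$ be a subcomplex of a subdivision of $\Delta(P(\cM))$. Suppose that some continuous map $\Delta(P(\cM))\to Y$ restricts to a homotopy equivalence $\Sigma\to Y$. Then $\Sigma$ is a strong deformation retract of $\Delta(P(\cM))$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bjorner}, all three spaces have the homotopy type of~$\Sph^{r-2}$. The degrees of the inclusion and of the given map multiply to~$\pm1$. Hence the inclusion has degree~$\pm1$ and is a homotopy equivalence. Now apply~\cite[Cor.~0.20]{Hat02}.
\end{proof}

The second one is a standard consequence of shellability.

\begin{lemma}\label{lem:balls}
Let $R$ and $R'\neq\pm R$ be topes of a loopless oriented matroid, and put $D=S(R,R')$. The cells $X\in\partial R$ with $X^0\cap D\neq\emptyset$ form a closed ball, and so do those with $X^0\not\subseteq D$. The two balls intersect in their common boundary. In particular, the interior cells of the first ball are those with $X^0\subseteq D$.
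\end{lemma}

\begin{proof}
Any linear extension of the poset of topes based at~$R'$ is a shelling~\cite[Sec.~4.3]{BLSWZ}. A cell $X\in\partial R$ lies in an earlier tope if and only if $X\circ R'\neq R$, that is, $X^0\cap D\neq\emptyset$. These cells therefore form a proper non-empty initial part of a shelling of~$\partial R$, which is a ball~\cite[Sec.~4.7]{BLSWZ}. Replacing $R'$ by $-R'$ gives the second ball. Each facet of~$R$ lies in exactly one of the two, and the claim follows.
\end{proof}

The third one is the Carrier Lemma~\cite[Lem.~10.1]{Bjo95} in piecewise linear (PL) form. It is proved by extending over one cell at a time and using simplicial approximation. For PL topology we refer to~\cite{RS72}.

\begin{lemma}\label{lem:carrier}
Assign to each cell $\sigma$ of a finite polyhedral complex a contractible set $U_\sigma\subseteq\RR^m$, with $U_\tau\subseteq U_\sigma$ whenever $\tau$ is a face of~$\sigma$. Suppose that these sets are all open, or all compact polyhedra. Then there is a PL map that sends each $\sigma$ into~$U_\sigma$. Any two such maps are joined by a PL homotopy through such maps.
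\end{lemma}

\section{Oriented matroids of rank four}\label{sec:four}

In this section no assumption is made on the underlying matroid, and no subdivision is needed.

\begin{theorem}\label{thm:four}
Let $\cM$ be an acyclic oriented matroid of rank~$4$. There is a regular cell decomposition~$\Sigma$ of $\Sph^2$ with an injective order-preserving map from its face poset to~$P(\cM)$. The resulting copy of the barycentric subdivision of~$\Sigma$ is a subcomplex and a strong deformation retract of~$\Delta(P(\cM))$.
\end{theorem}

\subsection{Overlays of discs}

The rank enters only through the following planar statement.

\begin{lemma}\label{lem:overlay}
Let $\mathcal A$ and $\mathcal B$ be regular cell decompositions of a closed disc~$D$ such that $\mathcal A$ subdivides $\mathcal B$ on~$\partial D$. There is a homeomorphism $\psi$ of~$D$, fixing $\partial D$ pointwise, with the following property. The non-empty sets $a\cap\psi(b)$, for open cells $a\in\mathcal A$ and $b\in\mathcal B$, are the open cells of a regular cell decomposition of~$D$.
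\end{lemma}

\begin{proof}
We use induction on the number of $2$-cells of~$\mathcal B$. If there is only one, take the identity. Otherwise $\mathcal B$ has an interior edge. Its graph is $2$-connected, because $\partial D$ and the boundaries of all $2$-cells are cycles. So the graph contains a path $\gamma$ that joins distinct vertices $p,q\in\partial D$ and otherwise lies in the interior of~$D$.

Take a shortest sequence $a_1,\dots,a_k$ of $2$-cells of $\mathcal A$ in which consecutive cells share an edge, with $p\in\partial a_1$ and $q\in\partial a_k$. Draw an arc $\gamma'$ from $p$ to $q$ that traverses each $a_i$ once and passes from $a_i$ to $a_{i+1}$ through an inner point of a common edge. By the Schoenflies theorem, some homeomorphism $\psi_0$ of $D$ fixes~$\partial D$, maps $\gamma$ onto~$\gamma'$, and sends the inner vertices of $\gamma$ into the open cell~$a_1$. Cut $\mathcal A$ along $\gamma'$, and add the images of these vertices as new vertices. This gives a regular cell decomposition~$\mathcal A'$.

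The arc $\gamma'$ divides $D$ into two discs. An open cell of $\mathcal A$ meets the interior of either disc in at most one open cell of~$\mathcal A'$. Likewise, it meets each open cell of $\psi_0(\gamma)$ in at most one open cell of~$\mathcal A'$. On the boundary of either disc, $\mathcal A'$ subdivides $\psi_0(\mathcal B)$. Apply the induction hypothesis in both discs, and compose the resulting homeomorphisms with~$\psi_0$.
\end{proof}

\subsection{Pushing a sphere across the topes}

A \defn{partial pseudo-sweep} is a pair $(X,\pi)$, where $X$ is a non-zero covector that is not a tope and $\pi$ is an ordered partition of~$X^-$, subject to one condition. For each block of~$\pi$, the sign vector that is $0$ on that block, $-$ on the earlier blocks of~$\pi$, and $+$ elsewhere must be a covector. We write $(X,\pi)\preceq(X',\pi')$ if $X\leq X'$ and $\pi'$ begins with a refinement of~$\pi$. We denote by $\pi|X^0$ the result of appending the block $X^0$ to~$\pi$.

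\begin{proof}[Proof of Theorem~\ref{thm:four}]
List the topes as $R_0=\plus,R_1,\dots,R_t=\minus$, in a linear extension of the inclusion order of their negative sets. Among the topes above a covector~$X$, the first is $X\circ\plus$ and the last is $X\circ\minus$. For $0\leq j<t$ let
\[
\Phi_j=\{X\neq0 \;:\; X\circ\plus\in\{R_0,\dots,R_j\}\text{ and }X\circ\minus\notin\{R_0,\dots,R_j\}\}.
\]
This is a subcomplex of the covector sphere, with $\Phi_0=\partial R_0$ and $\Phi_{t-1}=\partial R_t$. We construct regular subdivisions $\Sigma_j$ of~$\Phi_j$, all homeomorphic to $\Sph^2$, and label their cells by partial pseudo-sweeps so that:
\begin{enumerate}[(a)]
\item distinct cells have distinct labels;
\item an open cell labeled $(X,\pi)$ lies in the open cell $X$ of~$\Phi_j$;
\item if $c$ is a face of~$c'$, then the labels of $c$ and $c'$ are related by~$\preceq$.
\end{enumerate}
Start with $\Sigma_0=\Phi_0$, giving $X$ the label $(X,\emptyset)$.

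Let $0<j<t$ and $R=R_j$. By Lemma~\ref{lem:balls}, $\partial R$ is the union of two discs $D^-$ and~$D^+$ with a common boundary. The interior of $D^-$ consists of the cells with $X\circ\minus=R$, and that of $D^+$ of the cells with $Y\circ\plus=R$. We get $\Phi_j$ from $\Phi_{j-1}$ by replacing the interior of $D^-$ with the interior of~$D^+$. These interiors are open in the respective complexes, by the definition of $\Phi_{j-1}$ and~$\Phi_j$.

Identify $D^-$ with $D^+$ by a homeomorphism fixing the boundary. Apply Lemma~\ref{lem:overlay}, with $\mathcal A$ the restriction of $\Sigma_{j-1}$ to~$D^-$ and $\mathcal B$ the cell structure of~$D^+$. Pulling the overlay back by $\psi$ subdivides~$D^+$. Together with the cells of $\Sigma_{j-1}$ outside the interior of~$D^-$, which keep their labels, this defines~$\Sigma_j$. A new cell comes from a unique pair $(a,Y)$ of interior cells of $\mathcal A$ and~$\mathcal B$. If $a$ has label $(X,\pi)$, we give the new cell the label $(Y,\pi|X^0)$. This is a partial pseudo-sweep, since $Y^-=R^-=X^-\cup X^0$.

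Property~(b) is clear. The new label determines $Y$, $\pi$ and~$X$, and hence the pair $(a,Y)$. No old label involves~$Y$, so (a) holds. For~(c), a new cell is never a face of an old one. So let $c'$ be new, coming from $(a',Y')$, where $a'$ has label $(X',\pi')$, and let $c$ be a face of~$c'$.
\begin{itemize}
\item Suppose that $c$ is old, with label $(X,\pi)$. Then $X\leq Y'$ and $c$ is a face of~$a'$. Hence $\pi'$ begins with a refinement of~$\pi$, and so does $\pi'|X'^{\,0}$.
\item Suppose that $c$ comes from $(a,Y)$, where $a$ has label $(X,\pi)$. Then $Y\leq Y'$ and $(X,\pi)\preceq(X',\pi')$. Both $\pi|X^0$ and $\pi'|X'^{\,0}$ are partitions of~$R^-$, so the second refines the first.
\end{itemize}
This completes the induction.

Put $\Sigma=\Sigma_{t-1}$. For its labels, $\pi|X^0$ is a non-trivial pseudo-sweep with last cut~$X$. By (a) and~(c) we obtain an injective order-preserving map from the face poset of $\Sigma$ to $P(\cM)$. Taking the last cut is an order-preserving map from $P(\cM)$ to the face poset of~$\partial R_t$. By~(b), the composition sends each cell of $\Sigma$ to the cell of $\partial R_t$ that it subdivides, and so it induces a homotopy equivalence. Lemma~\ref{lem:criterion} finishes the proof.
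\end{proof}

\section{Uniform oriented matroids}\label{sec:uniform}

We now turn to arbitrary rank. Ranks below~$3$ are realizable, so we leave them aside.

\begin{theorem}\label{thm:uniform}
Let $\cM$ be an acyclic uniform oriented matroid of rank $r\geq3$. Some subdivision of $\Delta(P(\cM))$ has a subcomplex that is homeomorphic to $\Sph^{r-2}$ and is a strong deformation retract.
\end{theorem}

In a uniform oriented matroid, a non-zero covector has at most $r-1$ zeros, and they form an independent set. Consequently:
\begin{equation}\label{eq:U}\tag{U}
\text{every sign vector above a non-zero covector is a covector.}
\end{equation}
Fix a cocircuit $v\leq\plus$, and put $B=v^0$ and $N=E\ssm B$. Thus $|B|=r-1$ and $N\neq\emptyset$. Let $\cS$ be the family of zero sets of the non-zero covectors $X\leq\plus$. It is a simplicial complex by~\eqref{eq:U}, and $B\in\cS$.

The plan is to prescribe the positions of the elements of~$B$ exactly, and to steer the elements of $N$ by an auxiliary vector, called a guide. Guides are chosen from contractible sets. The prescribed positions will make the resulting map injective, except on one cylinder, which is controlled by a monotonicity argument.

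\subsection{The permutahedron and its shadow}

For a real vector $u$, let $\op(u)$ be the ordered partition of its index set into level sets, by increasing value. Let $\Pi\subset\RR^E$ be the convex hull of the permutations of $(1,\dots,n)$. Its faces $\Pi_I$ are indexed by the ordered partitions of~$E$, in such a way that $\Pi_{\op(u)}$ is the face maximizing $\langle u,\cdot\rangle$. The vertices of $\Pi_I$ give the smallest values to the first block, the next values to the second block, and so on. For $x\in\Pi$, let $I(x)$ index the face that contains $x$ in its relative interior.

By~\eqref{eq:U}, every refinement of an element of $P(\cM)$ is again in $P(\cM)$. Hence
\[
\bP=\{x\in\Pi \;:\; I(x)\in P(\cM)\}
\]
is a subcomplex of $\Pi$, and $\Delta(P(\cM))$ is its barycentric subdivision.

A set $J$ \defn{opens} an ordered partition if it is a union of initial blocks. It \defn{almost opens} it if no element outside $J$ lies in an earlier block than an element of~$J$. We define \defn{closes} and \defn{almost closes} symmetrically. Write $x(J)=\sum_{e\in J}x_e$, and let $\underline c(J)$ and $\overline c(J)$ be the minimum and the maximum of $x(J)$ on~$\Pi$. Then $J$ opens $I(x)$ if and only if $x(J)=\underline c(J)$. Moreover,
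\begin{equation}\label{eq:almost}
x(J)<\underline c(J)+1\quad\Longrightarrow\quad J\text{ almost opens }I(x).
\end{equation}
Indeed, otherwise no vertex of $\Pi_{I(x)}$ attains $\underline c(J)$, and the vertices are integral. The analogous statements hold for $\overline c$ and closing.

Let $Q\subset\RR^B$ be the image of $\Pi$ under $x\mapsto x_B$. It is a centrally symmetric polytope of dimension $r-1$. Set
\begin{align*}
H^-&=\{\beta\in Q \;:\; \beta(J)=\underline c(J)\text{ for some }\emptyset\neq J\subseteq B\},\\
H^+&=\{\beta\in Q \;:\; \beta(K)=\overline c(K)\text{ for some }\emptyset\neq K\subseteq B\},
\end{align*}
and $\Gamma=H^-\cap H^+$. All three are unions of faces of~$Q$.

\begin{lemma}\label{lem:shadow}
The sets $H^-$ and $H^+$ are PL balls with common boundary $\Gamma$, and their union is~$\partial Q$.
\end{lemma}

\begin{proof}
The face of $Q$ maximizing a vector $u\neq0$ is the image of $\Pi_{\op(u,0)}$. So it lies in $H^-$ if $u$ has a negative entry, and in $H^+$ if $u$ has a positive entry. In particular $\partial Q=H^-\cup H^+$.

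Consider the lines parallel to $\one$. A point of $H^-$ is the lowest point of $Q$ on its line. Conversely, a lowest point maximizes some $u$ with $\langle u,\one\rangle<0$, so it lies in~$H^-$. Similarly, $H^+$ consists of the highest points. Thus $H^-$ and $H^+$ are graphs of PL functions on the image $\bar Q$ of $Q$ in $\RR^B/\RR\one$. They are disjoint over the interior of~$\bar Q$. A point of $Q$ over $\partial\bar Q$ maximizes some $u\neq0$ with $\langle u,\one\rangle=0$, and so it lies in both.
\end{proof}

Let $\beta\in H^-$, and let $x\in\Pi$ satisfy $x_B=\beta$. The non-empty sets $J\subseteq B$ with $\beta(J)=\underline c(J)$ all open~$I(x)$, so they form a chain. Let $J_\beta$ be the smallest one. Define $K_\beta$ in the same way for $\beta\in H^+$. On $\Gamma$ the sets $J_\beta$ and $K_\beta$ are disjoint, since $N$ lies between them in~$I(x)$. Both are constant on the relative interior of each face, and they can only shrink on its boundary.

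\subsection{Guides}

Let $J,K\subseteq B$ be disjoint and not both empty. A sign vector on $N$ is \defn{$(J,K)$-admissible} if it becomes a covector when extended by $-$ on~$J$, by $+$ on~$K$, and by $0$ on the rest of~$B$. A \defn{guide} for $(J,K)$ is an element of
\[
W(J,K)=\{w\in\RR^N \;:\; \sign(w-\tau\one)\text{ is $(J,K)$-admissible for all }\tau\in\RR\}.
\]
For non-empty $K\subseteq B$, consider the simplicial complex
\[
\cK_K=\{U\subseteq N \;:\; (B\ssm K)\cup U\in\cS\}.
\]
When $J$ and $K$ are both non-empty, we put
\begin{align*}
W_{\min}(J,K)&=\{w\in W(J,K) \;:\; \argmin w\in\cK_K\},\\
W_{\max}(J,K)&=\{w\in W(J,K) \;:\; \argmax w\in\cK_J\}=-W_{\min}(K,J).
\end{align*}
By~\eqref{eq:U}, membership in these three sets depends only on $\op(w)$ and persists under refinement. So the sets are open. They grow with $J$ and~$K$, as does~$\cK_K$. Taking $\tau=\max w$, respectively $\tau=\min w$, in the definition of a guide shows that
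\begin{equation}\label{eq:inclusion}
W(J,\emptyset)\subseteq W_{\max}(J,K)\qquad\text{and}\qquad W(\emptyset,K)\subseteq W_{\min}(J,K).
\end{equation}

We single out three sets of pairs $(\beta,w)$.
\begin{itemize}
\item $G^0\subseteq\Gamma\times\RR^N$ consists of the pairs with $w\in W(J_\beta,K_\beta)$.
\item $G^-\subseteq H^-\times\RR^N$ consists of the pairs with $w\in W(J_\beta,\emptyset)$, and of those with $w\in W_{\max}(J_\beta,K)$ for some non-empty $K\subseteq B\ssm J_\beta$ such that $\beta(K)>\overline c(K)-1$.
\item $G^+\subseteq H^+\times\RR^N$ consists of the pairs with $w\in W(\emptyset,K_\beta)$, and of those with $w\in W_{\min}(J,K_\beta)$ for some non-empty $J\subseteq B\ssm K_\beta$ such that $\beta(J)<\underline c(J)+1$.
\end{itemize}

\begin{lemma}\label{lem:good}
The sets $G^0$, $G^-$ and $G^+$ are open in $\Gamma\times\RR^N$, $H^-\times\RR^N$ and $H^+\times\RR^N$, respectively. Let $(\beta,w)$ belong to one of them. If $x\in\Pi$ satisfies $x_B=\beta$, and the restriction of $I(x)$ to $N$ refines $\op(w)$, then $x\in\bP$.
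\end{lemma}

\begin{proof}
The case of $G^+$ is symmetric to that of~$G^-$. If $\beta'$ is close to~$\beta$, then $J_{\beta'}\supseteq J_\beta$ and $K_{\beta'}\supseteq K_\beta$ wherever these are defined. A set $K\subseteq B$ with $\beta'(K)>\overline c(K)-1$ is disjoint from~$J_{\beta'}$. Indeed, over $\beta'$ the set $K$ almost closes the partition, whereas $J_{\beta'}$ comes strictly before~$N$. Openness follows, because the sets of guides are open and grow with their arguments.

For the second claim put $I=I(x)$. The restriction to $N$ of any cut of $I$ lies above $\sign(w-\tau\one)$ for some~$\tau$. Suppose first that $w\in W(J,K)$, where $J$ opens and $K$ closes~$I$. The cut at a block inside $J$ lies above~$v$, and the cut at a block inside $K$ lies above~$-v$. Any other cut is $-$ on $J$ and $+$ on~$K$, so it lies above the extension of an admissible sign vector. All cuts are covectors by~\eqref{eq:U}.

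The remaining case is $w\in W_{\max}(J,K)$, where $J$ opens and $K$ almost closes~$I$. The same argument handles the blocks that come strictly before all elements of~$K$. At any other block, all later blocks lie in~$K$. Hence the cut is $-$ on $J$ and on $N\ssm\argmax w$. It lies above the sign vector that vanishes on $(B\ssm J)\cup\argmax w$ and is $-$ elsewhere. This is a non-zero covector, because $\argmax w\in\cK_J$.

In both cases $I$ is non-trivial, since a non-empty subset of $B$ opens or closes it.
\end{proof}

\subsection{Contractibility}

Let $R$ and $R'\neq-R$ be topes of a uniform oriented matroid, and put $D=S(R,R')$. Let $W[R,R']$ be the set of $w\in\RR^D$ such that, for every $\tau$, the following sign vector is a covector: it agrees with $R'$ where $w<\tau$, vanishes where $w=\tau$, and agrees with $R$ elsewhere. If $D=\emptyset$, this set is a point. Let $\cS[R,R']$ be the simplicial complex of the sets $U\subseteq D$ such that replacing the entries of $R$ in $U$ by zeros gives a covector. The next lemma is a variant of~\cite[Lem.~5.5]{AER00}.

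\begin{lemma}\label{lem:paths}
The set $W[R,R']$ is contractible. If $D\neq\emptyset$, then $\cS[R,R']$ is contractible, and so is $\{w\in W[R,R']:\argmin w\in\cK\}$ for every contractible subcomplex $\cK\subseteq\cS[R,R']$.
\end{lemma}

\begin{proof}
We use induction on $|D|$, the case $D=\emptyset$ being trivial. By Lemma~\ref{lem:balls}, the non-empty faces of $\cS[R,R']$ correspond, with the order reversed, to the interior cells of a ball. The order complex of these cells is a deformation retract of the open ball, so $\cS[R,R']$ is contractible. Taking $\cK=\cS[R,R']$ in the last claim gives the first one, so it remains to prove the last claim.

For non-empty $U\in\cK$, let $V_U$ consist of the $w\in W[R,R']$ whose entries in $U$ are smaller than all their other entries. These open sets cover the set in question. A family of them can only intersect if its index sets form a chain. Consider a chain with largest member~$U$, and let $R_U$ be $R$ with the signs in $U$ reversed. By~\eqref{eq:U}, $R_U$ is a tope, and the conditions on $w$ for $\tau\leq\max_{e\in U}w_e$ hold automatically. The other conditions say that $w_{D\ssm U}\in W[R_U,R']$. So the intersection is homeomorphic to the product of $W[R_U,R']$ with a non-empty open convex set, and it is contractible by induction. The nerve of the cover is the barycentric subdivision of~$\cK$, and we conclude by the Nerve Theorem~\cite[Cor.~4G.3]{Hat02}.
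\end{proof}

We also need guides in which some elements can be moved freely in one direction. For non-empty $J$ and~$K$, and for $A\in\cK_K$ and $Z\in\cK_J$, let
\[
C(J,K;A,Z)=\{w\in\RR^N \;:\; w-p+q\in W(J,K)\text{ for all $p\geq0$ supported on $A$ and $q\geq0$ supported on $Z$}\}.
\]
This set grows with $J$ and $K$, and it shrinks when $A$ or $Z$ grows. The sets $A$ and $Z$ may intersect.

\begin{lemma}\label{lem:contractible}
The complexes $\cK_K$ and the sets $W(J,K)$, $W_{\min}(J,K)$ and $W_{\max}(J,K)$ are contractible. The sets $C(J,K;A,Z)$ are open and contractible.
\end{lemma}

\begin{proof}
Put $S=B\ssm(J\cup K)$. In the contraction $\cM/S$, let $R$ and $R'$ be $-$ on $J$ and $+$ on~$K$, and respectively $+$ and $-$ on~$N$. They are topes, as they lie above $v$ and~$-v$, and they are not opposite. We have $W(J,K)=W[R,R']$. For $J=\emptyset$ we also have $\cS[R,R']=\cK_K$, and for general $J$ we have $\cK_K\subseteq\cS[R,R']$ by~\eqref{eq:U}. So the first sentence follows from Lemma~\ref{lem:paths}.

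Now let $C=C(J,K;A,Z)$. Obtain $\xi(w,\tau)$ from $\sign(w-\tau\one)$ by setting to zero the positive entries in~$A$ and the negative entries in~$Z$. This is the smallest of the sign vectors $\sign(w-p+q-\tau\one)$. By~\eqref{eq:U}, we have $w\in C$ if and only if $\xi(w,\tau)$ is $(J,K)$-admissible for all~$\tau$. This condition depends only on $\op(w)$ and persists under refinement, so $C$ is open.

Call $w$ \emph{separated} if its entries in $A\ssm Z$ are smaller than those in $N\ssm A$, and its entries in $Z\ssm A$ are larger than those in $N\ssm Z$. Adding a positive multiple of $\one_{Z\ssm A}-\one_{A\ssm Z}$ preserves~$C$, and a large multiple makes all points of a given compact set separated. It therefore suffices to show that the set $C_0$ of separated points of $C$ is contractible.

Let $w$ be separated. If $\tau\leq w_e$ for some $e\in A\ssm Z$, then $\xi(w,\tau)$ is positive outside~$A$. It is then admissible, because $(B\ssm K)\cup A\in\cS$. Symmetrically, it is admissible if $\tau\geq w_e$ for some $e\in Z\ssm A$. For all other $\tau$, it is $-$ on $A\ssm Z$, zero on $A\cap Z$, $+$ on $Z\ssm A$, and equal to $\sign(w-\tau\one)$ on $D=N\ssm(A\cup Z)$.

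In the contraction by $S\cup(A\cap Z)$, let $T$ and $T'$ be $-$ on $J\cup(A\ssm Z)$ and $+$ on $K\cup(Z\ssm A)$, and respectively $+$ and $-$ on~$D$. They are topes, because $A\in\cK_K$ and $Z\in\cK_J$, and they are not opposite. We have shown that a separated $w$ lies in $C$ if and only if $w_D\in W[T,T']$. Hence $C_0$ is homeomorphic to the product of $W[T,T']$ with a non-empty open convex set. It is contractible by Lemma~\ref{lem:paths}.
\end{proof}

\subsection{Lifting to the permutahedron}

For $\beta\in Q$ and $w\in\RR^N$, let $\varphi(\beta,w)$ be the unique point $x\in\Pi$ that minimizes $\|x_N-w\|$ subject to $x_B=\beta$.

\begin{lemma}\label{lem:lift}
The map $\varphi$ is continuous and PL, and it has the following properties.
\begin{enumerate}[(i)]
\item If $x=\varphi(\beta,w)$, then the restriction of $I(x)$ to $N$ refines $\op(w-x_N)$.
\item Fix $\beta\in Q$, vectors $w,\zeta\in\RR^N$ and $\kappa>0$. Put $x(\lambda)=\varphi(\beta,w+\kappa\min(\zeta,\lambda\one))$, with the minimum taken coordinatewise. Then $\langle\zeta,x(\lambda)_N\rangle$ is non-decreasing in~$\lambda$, and it is constant on an interval only if $x(\lambda)$ is.
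\end{enumerate}
\end{lemma}

\begin{proof}
A point $x\in\Pi$ with $x_B=\beta$ is optimal if and only if $(u,w-x_N)$ lies in the normal cone of $\Pi$ at~$x$ for some $u\in\RR^B$. This means that $I(x)$ refines $\op(u,w-x_N)$, which gives~(i). It also shows that the graph of $\varphi$ is a finite union of closed polyhedra, one for each face of~$\Pi$. Since $\Pi$ is compact, $\varphi$ is continuous and PL.

For~(ii), cut the real line into finitely many intervals in whose interiors $I(x(\lambda))$ and $U=\{e:\zeta_e>\lambda\}$ are constant. Fix one of them, and let $N_1,\dots,N_l$ be the blocks of the restriction of $I(x(\lambda))$ to~$N$. On this interval, $x(\lambda)_N$ is the orthogonal projection of $w+\kappa\min(\zeta,\lambda\one)$ to a fixed affine space. The directions of that space are the vectors with sum zero on each~$N_i$. So the derivative $\dot x_N$ equals $\kappa\bigl(\one_U-|U\cap N_i|/|N_i|\bigr)$ on~$N_i$, and
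\[
\langle\zeta,\dot x_N\rangle=\kappa\sum_{i=1}^l\frac1{|N_i|}\sum_{e\in N_i\cap U}\ \sum_{f\in N_i\ssm U}(\zeta_e-\zeta_f).
\]
Every term is positive. The sum is empty only if each $N_i$ is contained in $U$ or disjoint from it, and then $\dot x=0$.
\end{proof}

\subsection{The sphere}

We can now assemble the sphere from a cylinder over~$\Gamma$ and two hemispheres.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{Step 1: guides on the cylinder.}
Realize the complexes $\cK_K$ in the standard simplex of~$\RR^N$. Lemmas~\ref{lem:carrier} and~\ref{lem:contractible} give PL maps $\alpha',\zeta'\colon\Gamma\to\RR^N$ with $\alpha'(\beta)\in\cK_{K_\beta}$ and $\zeta'(\beta)\in\cK_{J_\beta}$. Put $\delta=1/(2n)$ and
\begin{align*}
A_\beta&=\{e:\alpha'_e(\beta)\geq\delta\}, & \alpha(\beta)&=\max(\alpha'(\beta)-\delta\one,0),\\
Z_\beta&=\{e:\zeta'_e(\beta)\geq\delta\}, & \zeta(\beta)&=\max(\zeta'(\beta)-\delta\one,0).
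\end{align*}
Then $A_\beta\in\cK_{K_\beta}$ and $Z_\beta\in\cK_{J_\beta}$. The vectors $\alpha(\beta)$ and $\zeta(\beta)$ are supported on these sets, and each has an entry that is at least~$\delta$.

Subdivide $\Gamma$ so that $A_\beta$ and $Z_\beta$ are also constant on the relative interior of each cell. On the boundary of a cell they can only grow, whereas $J_\beta$ and $K_\beta$ can only shrink. So Lemmas~\ref{lem:carrier} and~\ref{lem:contractible} give a PL map $w\colon\Gamma\to\RR^N$ with $w(\beta)\in C(J_\beta,K_\beta;A_\beta,Z_\beta)$. For $\lambda\in[0,1]$ define
\[
w_\lambda(\beta)=w(\beta)-\kappa_0\,\alpha(\beta)+\kappa_1\min(\zeta(\beta),\lambda\one).
\]
This is PL in $(\beta,\lambda)$, and $(\beta,w_\lambda(\beta))\in G^0$ for any constants $\kappa_0,\kappa_1>0$. By compactness we can choose $\kappa_0$ so large that $\argmin w_0(\beta)\subseteq A_\beta$ for all~$\beta$. We then choose $\kappa_1$ so large that $\argmax w_1(\beta)\subseteq Z_\beta$ for all~$\beta$. Thus
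\[
w_0(\beta)\in W_{\min}(J_\beta,K_\beta)\qquad\text{and}\qquad w_1(\beta)\in W_{\max}(J_\beta,K_\beta).
\]

\emph{Step 2: guides on the hemispheres.}
The same two lemmas give a PL map $g\colon H^-\to\RR^N$ with $g(\beta)\in W(J_\beta,\emptyset)$. By~\eqref{eq:inclusion}, they also give a PL homotopy on $\Gamma$ from $g$ to~$w_1$ with values in $W_{\max}(J_\beta,K_\beta)$. Together these define a PL map $\hat g$ on the ball $\hat H$ obtained by attaching $\Gamma\times[0,1]$ to $H^-$ along $\Gamma\times\{0\}$. Let $\rho\colon\hat H\to H^-$ collapse this outer collar. Then $(\rho,\hat g)$ has compact image in the open set~$G^-$.

Using a thin inner collar of $\Gamma$ in~$H^-$, approximate $\rho$ by a PL homeomorphism $\rho'\colon\hat H\to H^-$ with $\rho'(\beta,1)=\beta$. If the approximation is close enough, then $(\rho',\hat g)$ still takes values in~$G^-$. So $w^-=\hat g\circ\rho'^{-1}$ is a PL map on $H^-$ whose graph lies in~$G^-$ and which equals $w_1$ on~$\Gamma$. Symmetrically, there is a PL map $w^+$ on $H^+$ whose graph lies in~$G^+$ and which equals $w_0$ on~$\Gamma$.

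\emph{Step 3: lifting.}
By compactness and Lemma~\ref{lem:good}, there is $\varepsilon>0$ such that our pairs stay in $G^0$, $G^-$ and $G^+$ when the entries of the guide change by less than~$\varepsilon$. Fix $\Lambda>n/\varepsilon$ and let $\Sigma=\Sigma^-\cup\Sigma^0\cup\Sigma^+$, where
\[
\Sigma^\pm=\{\varphi(\beta,\Lambda w^\pm(\beta)):\beta\in H^\pm\},\qquad
\Sigma^0=\{\varphi(\beta,\Lambda w_\lambda(\beta)):\beta\in\Gamma,\ \lambda\in[0,1]\}.
\]
Let $x=\varphi(\beta,\Lambda u)$ be any of these points. By Lemma~\ref{lem:lift}(i), the restriction of $I(x)$ to $N$ refines $\op(u-x_N/\Lambda)$. The entries of $x$ lie in $[1,n]$, so Lemma~\ref{lem:good} gives $x\in\bP$. Being a PL image of a compact polyhedron, $\Sigma$ is a subcomplex of some subdivision of $\Delta(P(\cM))$.

\emph{Step 4: $\Sigma$ is a sphere.}
The projection $x\mapsto x_B$ maps $\Sigma^\pm$ homeomorphically onto~$H^\pm$, and the part of $\Sigma$ over $\Gamma$ is~$\Sigma^0$. Put $h_\lambda(\beta)=\langle\zeta(\beta),\varphi(\beta,\Lambda w_\lambda(\beta))_N\rangle$. By Lemma~\ref{lem:lift}(ii), the map $x\mapsto(x_B,\langle\zeta(x_B),x_N\rangle)$ is a continuous bijection, and hence a homeomorphism, from $\Sigma^0$ onto
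\[
\{(\beta,t)\in\Gamma\times\RR \;:\; h_0(\beta)\leq t\leq h_1(\beta)\}.
\]
The ball $\Sigma^+$ is attached along $t=h_0$, and the ball $\Sigma^-$ along $t=h_1$. So $\Sigma$ arises from $\partial Q=H^-\cup H^+$ by inserting an interval of continuously varying length $h_1(\beta)-h_0(\beta)\geq0$ at each $\beta\in\Gamma$. Take a collar of $\Gamma$ in~$H^+$. For each~$\beta$, rescale the union of the collar line and the inserted interval linearly onto the collar line. This is a homeomorphism $\Sigma\to\partial Q\cong\Sph^{r-2}$, and it is homotopic to the projection.

\emph{Step 5: $\Sigma$ is a deformation retract.}
Let $o$ be the center of~$Q$. It is an interior point, and all its coordinates are equal. Suppose that $x\in\bP$ has $x_B=o$. Different blocks of $I(x)$ take values in disjoint intervals, so $B$ lies in a single block. The cut at this block is a non-zero covector vanishing on~$B$, so it equals~$\pm v$. But then $B$ opens or closes~$I(x)$, and $x_B\in\partial Q$, a contradiction.

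The projection therefore maps $\bP$ to $Q\ssm\{o\}$. By Step~4, its restriction to $\Sigma$ is a homotopy equivalence, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Not every uniform oriented matroid is sweepable}\label{sec:nonsweepable}

We show that Theorem~\ref{thm:uniform} goes beyond sweepable oriented matroids in every rank where this is possible.

\begin{proposition}\label{prop:nonsweepable}
For every $r\geq4$ there is an acyclic uniform oriented matroid of rank~$r$ on $r+6$ elements that is not sweepable.
\end{proposition}

We need only one consequence of sweepability, which is immediate from the definition of the big oriented matroid in~\cite[Sec.~4.1]{PP}. Suppose that the reorientation of $\cM$ making a tope $T$ positive is sweepable, and let $f\neq g$ be elements. Then $\cM$ has an extension of the same rank by an element~$h$ such that
\begin{equation}\label{eq:h}
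X_h=X_f\text{ whenever }X_g=0,\qquad\text{and $T$ extended by $0$ is a covector.}
\end{equation}
Up to sign, $h$ is the element indexed by the pair $\{f,g\}$.

We also recall some oriented matroid programming~\cite[Ch.~10]{BLSWZ}. Let $X$ and $Y$ be adjacent cocircuits with $X_g=Y_g=+$. The \defn{direction} from $X$ to~$Y$ is the cocircuit $Z$ obtained by eliminating $g$ between $-X$ and~$Y$. We write $X\to Y$ if $Z_f=+$. The uniform oriented matroid $\mathrm{EFM}(8)$, of rank~$4$ on $8$ elements, has a directed cycle for suitable $f$ and~$g$~\cite[Secs.~10.4 and~10.5]{BLSWZ}. Taking uniform single-element liftings, we get a uniform oriented matroid with a directed cycle in each rank $r\geq4$, on $r+4$ elements.

Suppose that $h$ satisfies the first condition in~\eqref{eq:h}. If $X\to Y$, then $Z_h=+$, and $Y$ lies between $X$ and~$Z$ on a pseudocircle. So $X_h\neq-$ implies $Y_h=+$. Hence $h$ has a constant non-zero sign on the vertices of any directed cycle. The same applies to $f$ in place of~$h$.

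\begin{proof}[Proof of Proposition~\ref{prop:nonsweepable}]
Let $\cN$ be uniform of rank~$r$ on $r+4$ elements, with an edge $X\to Y$ of direction $Z$ on a directed cycle. Write $X^0=L\cup\{a\}$ and $Y^0=L\cup\{a'\}$, where $L=\{l_1,\dots,l_{r-2}\}$. None of these elements is $f$ or~$g$. Reorient $a$ and $a'$ so that $Y_a=X_{a'}=+$. Then $Z_a=+$ and $Z_{a'}=-$. Let $\cM$ be obtained from $\cN$ by the two successive lexicographic extensions~\cite[Sec.~7.2]{BLSWZ}
\[
c=[l_1^-,\dots,l_{r-2}^-,a^+,a'^{\,-}]\qquad\text{and}\qquad c'=[l_1^-,\dots,l_{r-2}^-,a'^{\,+},a^-].
\]
It is uniform, because $L\cup\{a,a'\}$ is a basis. The edge $XY$ becomes a path $X\to X'\to Y'\to Y$, with $X'$ on~$c$ and $Y'$ on~$c'$.

Let $R$ be the tope of $\cN$ that contains the edge $XY$ and is positive on~$L$. All its vertices other than $X$ and~$Y$ have a positive entry in~$L$. So $Y$ is its only vertex on which $c$ is positive, and $c$ cuts off a simplex at~$Y$. The only vertex of this simplex on which $c'$ is positive is~$X'$. Hence $c'$ cuts off a simplicial tope $T$ of~$\cM$. Its vertices are $X'$, $Y'$, and for each $l\in L$ a vertex $V_l$ that is positive on~$l$ and vanishes on $(L\ssm\{l\})\cup\{c,c'\}$.

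We claim that $X'\to V_l\to Y'$. Consider the pseudocircle of $\cN$ on which $(L\ssm\{l\})\cup\{g\}$ vanishes. It contains~$Z$. The element $c$ is positive at~$Z$ and negative at the vertices where $l$ is positive. So $c$ crosses the edge that leaves $Z$ towards positive~$l$. The crossing point is the direction from $X'$ to~$V_l$, and its sign on $f$ is $Z_f=+$. Similarly, $c'$ is negative at~$Z$ and positive at the vertices where $l$ is negative. So $c'$ crosses the other edge at~$Z$, and the crossing point is the direction from $V_l$ to~$Y'$. This proves the claim.

Thus every vertex of $T$ lies on a directed cycle through~$X'$. An element $h$ satisfying the first condition in~\eqref{eq:h} has the same non-zero sign on all these vertices, and hence on all of~$T$~\cite[Sec.~7.1]{BLSWZ}. This contradicts the second condition. So the reorientation of $\cM$ that makes $T$ positive is not sweepable.
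\end{proof}

\section{Further directions}\label{sec:further}

\subsubsection*{Dependent flats}
The proof of Theorem~\ref{thm:uniform} uses~\eqref{eq:U} throughout. Without it, the base tope may have no simple vertex, and the pseudo-sweeps no longer index a subcomplex of the permutahedron. The elements of $B$ then cannot be moved independently through a dependent block. We do not know whether the conclusion of Theorem~\ref{thm:uniform} holds for all oriented matroids of rank at least~$5$.

\subsubsection*{Avoiding the subdivision}
The sphere of Theorem~\ref{thm:uniform} may pass through a face of $\bP$ in several sheets, which are kept apart only by the coordinates in~$B$. The proof of Theorem~\ref{thm:four} avoids this by means of Lemma~\ref{lem:overlay}, whose proof is planar.

\begin{question}
Let $\cM$ be an acyclic uniform oriented matroid of rank~$5$. Does $\Delta(P(\cM))$ deformation retract to one of its own subcomplexes that is homeomorphic to~$\Sph^3$?
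\end{question}

\subsubsection*{Euclidean oriented matroids}
Padrol and Philippe ask how sweepability relates to being Euclidean~\cite[Sec.~8]{PP}. The proof of Proposition~\ref{prop:nonsweepable} gives a link in one direction: a uniform oriented matroid with a directed cycle becomes non-sweepable after two lexicographic extensions and a reorientation. It does not decide whether Euclidean oriented matroids are sweepable.

\end{document}
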